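\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\ev}{\mathrm{ev}}

\title[Quandle modules and linear actions]
{Modules over regular $s$-manifolds and linear actions:
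a short proof of Takahashi's correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 22A30; Secondary 17D99; 22F30; 14M17}

\keywords{Quandle module; Regular $s$-manifold; Lie-Yamaguti algebra; Derivation; Representation}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's correspondence between
regular quandle modules over a regular $s$-manifold
and regular representations of its infinitesimal $s$-manifold.
The proof also shows that the functor is fully faithful over any connected base,
in the smooth, complex analytic and algebraic settings.
\end{abstract}

\maketitle

\section{Introduction}

Quandles come from knot theory (\cite{Joyce1982}, \cite{Matveev1982}),
and their modules (\cite{AG2003}, \cite{Jackson2005})
serve as coefficients for cohomology and as data for extensions.
When the quandle is a manifold, it is natural to ask that
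a module be a vector bundle, and to look for an infinitesimal description of it.
Takahashi (\cite{Takahashi2021}) found such a description
for regular modules over regular $s$-manifolds.
The purpose of this paper is to prove his theorem by a shorter route,
which also removes one of its hypotheses.
References to \cite{Takahashi2021} and \cite{BD2009} follow the arXiv versions.

\subsection{Regular $s$-manifolds and Lie-Yamaguti algebras}

A regular $s$-manifold $Q$ has a symmetry $s_x$ at each point $x$,
which fixes $x$ but no nonzero tangent vector at $x$.
Symmetric spaces in the sense of Loos (\cite{Loos1969}) are the involutive examples.
A connected $Q$ is a reductive homogeneous space,
so that $T=T_qQ$ carries the binary and ternary operations
of Nomizu and Yamaguti (\cite{Nomizu1954}, \cite{Yamaguti1958}).
This Lie-Yamaguti algebra, together with $\sigma=d_qs_q$,
is the infinitesimal $s$-manifold of $Q$ (\cite{Kowalski1980}).

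\subsection{Modules and representations}

Representations of Lie-Yamaguti algebras were defined in \cite{Yamaguti1969},
and those of infinitesimal $s$-manifolds in \cite{Takahashi2021}.
For symmetric spaces, Bertram and Didry (\cite{BD2009}) had already related
``symmetric bundles'' to representations of Lie triple systems.
They used modules over Lie algebras with involution,
a point of view due to Harris (\cite{Harris1961}; see also \cite{HP2002}).

The proof in \cite{Takahashi2021} regards the total space of a module
as a regular $s$-manifold.
It first shows that $Q\mapsto T_qQ$ is functorial for arbitrary homomorphisms
and that homomorphisms can be integrated.
It then identifies both modules and representations with abelian group objects.
Finally, it integrates $T\oplus V$ to a regular $s$-manifold over $Q$
and shows, in several steps, that this manifold is a vector bundle.

\subsection{Main result}

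Throughout, $Q$ is a smooth manifold ($\bK=\mathbb{R}$),
a complex manifold or a nonsingular complex algebraic variety ($\bK=\mathbb{C}$).
The modules and representations below are recalled
in Definitions \ref{def_module} and \ref{def_rep}.

\begin{theorem}[=Theorem \ref{thm_main}]
Let $(T,\sigma)$ be the infinitesimal $s$-manifold
of a connected regular $s$-manifold $Q$ at a point $q$.

(1)
The fiber $\cA_q$ of a regular quandle module $\cA$ over $Q$
is naturally a regular representation of $(T,\sigma)$.

(2)
For two such modules, $F\mapsto F_q$ is a bijection
from the homomorphisms of modules $\cA\to\cA'$
to the homomorphisms of representations $\cA_q\to\cA'_q$.

(3)
If $Q$ is smooth or complex analytic and is simply-connected,
every regular representation of $(T,\sigma)$ is isomorphic to $\cA_q$
for some regular quandle module $\cA$.

\smallbreak
Thus $\cA\mapsto\cA_q$ is a fully faithful functor
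$\mathbf{Mod}^r_{\bK}(Q)\to\mathbf{Rep}^r(T,\sigma)$,
and it is an equivalence under the assumptions of (3).
\end{theorem}

This contains \cite[Theorem 5.1]{Takahashi2021},
where the surjectivity in (2) is stated only under the assumptions of (3).
The functor is the same as the one defined there (Remark \ref{rem_compare}).

The proof replaces bundles by matrices.
By a linear action of $Q$ we mean a quandle homomorphism $x\mapsto S_x$ into $\GL(W)$.
There are three steps.
\begin{itemize}
\item
A linear action is described by $\Psi=S_q$ and operators $X_u$, $u\in T$,
subject to three identities (Proposition \ref{prop_lie}).
\item
Every regular module has the form $\coprod_x W/\Ker(1-S_x)$,
where $W$ is its space of derivations (Proposition \ref{prop_der}).
\item
The axioms of a representation are the matrix entries of these identities
with respect to $W=\Img(1-\Psi)\oplus\Ker(1-\Psi)$ (Proposition \ref{prop_rep}).
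\end{itemize}
The modules we construct are quotients of trivial bundles,
so no linear structure has to be recovered.
We need no theorem on homomorphisms or on the existence of regular $s$-manifolds,
and no abelian group objects.
Apart from elementary Lie theory, the only input is the homogeneity of $Q$
(Theorem \ref{thm_homog}), from which the operations on $T$ are defined.

Several ingredients have earlier sources.
Derivations of a symmetric bundle, and their decomposition under the symmetry at $q$,
appear in \cite[1.11, 1.12]{BD2009}.
For discrete quandles, Uematsu (\cite{Uematsu2023}) relates irreducible quandle modules
to modules over the associated group.
The group of compatible pairs used in Proposition \ref{prop_lie}
is adapted from \cite[\S2]{Takahashi2021},
and Construction \ref{const_module} is a quotient of an example in \cite[\S3]{Takahashi2021}.
Section 4 is a variant of the correspondence in \cite{Takahashi2024}
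between ``tight'' representations of $T$
and decomposed modules over its standard enveloping Lie algebra.
We do not ask our operators to come from that Lie algebra,
and for this reason we need no tightness condition.

\subsection{Plan of the paper}

Sections 2, 3 and 4 carry out the three steps, in this order.
The main theorem is deduced from them in Section 5.

\section{Regular $s$-manifolds and their linear actions}

A \emph{morphism} is a smooth, holomorphic or regular map, according to the setting,
and bundles and sections are taken in the same category.
Topological terms refer to the classical topology.

\begin{definition}
A \emph{regular $s$-manifold} is a manifold $Q$ with an operation
$x\rhd y=s_x(y)$ such that $(x,y)\mapsto(x,x\rhd y)$ is an automorphism
of the manifold $Q\times Q$,
\[
x\rhd x=x,\qquad x\rhd(y\rhd z)=(x\rhd y)\rhd(x\rhd z),
\]
and $1-d_xs_x$ is invertible for every $x$.
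\end{definition}

From now on $Q$ is a connected regular $s$-manifold, $q\in Q$,
$T=T_qQ$ and $\sigma=d_qs_q$.

\begin{theorem}[{\cite[II.32, II.33, II.38]{Kowalski1980}}]\label{thm_homog}
The group $G$ generated by the maps $s_xs_q^{-1}$, $x\in Q$, is a connected Lie group
acting smoothly and transitively on $Q$,
and $\Phi(g)=s_qgs_q^{-1}$ is an automorphism of this Lie group.
\end{theorem}

In the complex cases we apply this to the underlying smooth manifold,
and $G$ acts by holomorphic maps.
All Lie groups below are regarded as real ones.

Since $s_{gx}=gs_xg^{-1}$, the stabilizer $H$ of $q$ is fixed pointwise by $\Phi$.
Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$.
Then $\varphi=d_e\Phi$ is the identity on $\fh$ and induces $\sigma$ on $\fg/\fh=T$.
Hence $\fg=\fm\oplus\fh$ with $\fm=\Img(1-\varphi)$,
and $\mathrm{Ad}(H)$ commutes with $\varphi$ and preserves $\fm$.
We identify $\fm$ with $T$.
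The \emph{infinitesimal $s$-manifold} of $Q$ is $(T,\sigma)$ with the $\bK$-multilinear operations
\begin{equation}\label{eq_ops}
u*v=[u,v]_\fm,\qquad [u,v,w]=[[u,v]_\fh,w].
\end{equation}
We write $D_{u,v}(w)=[u,v,w]$.

\begin{lemma}\label{lem_trans}
The subgroup $G'$ generated by $\exp(\fm)$ is transitive on $Q$.
\end{lemma}

\begin{proof}
As $H$ normalizes $G'$, the set $G'H$ is a subgroup.
It contains a neighborhood of the identity, so it is $G$.
\end{proof}

\begin{definition}
Let $W$ be a finite dimensional $\bK$-vector space.

(1)
A \emph{linear action} of $Q$ on $W$ is a morphism $S: Q\to\GL(W)$
with $S_{x\rhd y}=S_xS_yS_x^{-1}$.
(In \cite{EM2018} such maps are called representations.)

(2)
An \emph{infinitesimal action} on $W$ consists of $\Psi\in\GL(W)$
and a $\bK$-linear map $X: T\to\End(W)$ such that,
with $Y_{u,v}:=[X_u,X_v]-X_{u*v}$,
\begin{enumerate}
\item[(A1)] $\Psi X_u=X_{\sigma u}\Psi$,
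\item[(A2)] $\Psi Y_{u,v}=Y_{u,v}\Psi$,
\item[(A3)] $[Y_{u,v},X_w]=X_{[u,v,w]}$.
\end{enumerate}

(3)
The \emph{differential} of a linear action $S$ is the pair $(\Psi,X)$ defined by
\begin{equation}\label{eq_diff}
\Psi=S_q,\qquad X_{u-\sigma u}=d_qS(u)\Psi^{-1}.
\end{equation}

An action of either kind is \emph{regular} if $W=\Img(1-\Psi)\oplus\Ker(1-\Psi)$.
A \emph{homomorphism} of actions is a linear map commuting with all $S_x$
(resp.\ with $\Psi$ and all $X_u$).
\end{definition}

By \eqref{eq_diff}, a homomorphism of linear actions is a homomorphism of their differentials.

\begin{proposition}\label{prop_lie}
(1)
The differential $(\Psi,X)$ of a linear action $S$ is an infinitesimal action.

(2)
A subspace of $W$ stable under $\Psi$ and all $X_u$ is stable under all $S_x$.

(3)
If $Q$ is smooth or complex analytic and is simply-connected,
every infinitesimal action is the differential of a linear action.
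\end{proposition}

\begin{proof}
(1)
Differentiating $S_{q\rhd y}=\Psi S_y\Psi^{-1}$ at $y=q$ gives (A1).
Consider the closed subgroup
\[
K=\{(g,k)\in G\times\GL(W)\mid S_{gy}=kS_yk^{-1}\text{ for all }y\in Q\},
\]
with Lie algebra $\fk$.
It contains $(s_xs_q^{-1},S_x\Psi^{-1})$ for every $x$.
For $x=\exp(tu)q$ we have $s_xs_q^{-1}=\exp(tu)\exp(-t\sigma u)$,
and differentiating at $t=0$ gives $(u-\sigma u,X_{u-\sigma u})\in\fk$.
Thus $(u,X_u)\in\fk$ for all $u\in T$. Therefore $\fk$ also contains
\begin{equation}\label{eq_bracket}
[(u,X_u),(v,X_v)]-(u*v,X_{u*v})=([u,v]_\fh,Y_{u,v}).
\end{equation}
Writing this element as $(h,Y)$, we have $S_{\exp(th)y}=e^{tY}S_ye^{-tY}$.
At $y=q$ this gives (A2).
Differentiating in $y$ at $q$, and then in $t$ at $0$,
we get $d_qS([h,w])=[Y,d_qS(w)]$.
Since $\mathrm{ad}\,h$ commutes with $\sigma$ and $Y$ with $\Psi$, this is (A3).

(2)
By Lemma \ref{lem_trans}, any point is of the form $x=\exp(u_1)\cdots\exp(u_n)q$
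with $u_i\in T$.
As $(\exp u_i,e^{X_{u_i}})\in K$, we have $S_x=k\Psi k^{-1}$
with $k=e^{X_{u_1}}\cdots e^{X_{u_n}}$.

(3)
Given $(\Psi,X)$, let $\fk_1=\{(u,X_u)\mid u\in T\}$ and
\[
\fk_0=\{(h,Y)\in\fh\times\End(W)\mid Y\Psi=\Psi Y,\ [Y,X_w]=X_{[h,w]}\text{ for all }w\in T\}.
\]
Then $[\fk_0,\fk_1]\subseteq\fk_1$, and $\fk_0$ is a Lie algebra by the Jacobi identity.
By (A2) and (A3), the element \eqref{eq_bracket} lies in $\fk_0$.
So $\fk_1\oplus\fk_0$ is the Lie algebra of a connected Lie subgroup
$K'\subseteq G\times\GL(W)$.
By (A1), $K'$ is stable under $(g,k)\mapsto(\Phi(g),\Psi k\Psi^{-1})$.

The group $K'$ acts on $Q$ through $G$, transitively by Lemma \ref{lem_trans}.
The stabilizer of $q$ has Lie algebra $\fk_0$,
and it is connected because $Q$ is simply-connected.
So $k$ commutes with $\Psi$ whenever $(g,k)\in K'$ fixes $q$, and
\[
S_{gq}:=k\Psi k^{-1},\qquad (g,k)\in K',
\]
is a well-defined smooth map on $Q$.
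If $x=gq$ and $y=g'q$ with $(g,k),(g',k')\in K'$,
then $x\rhd y=g\Phi(g^{-1}g')q$, and $K'$ contains
\[
(g\Phi(g^{-1}g'),\,k\Psi k^{-1}k'\Psi^{-1})=(g\Phi(g^{-1}g'),\,S_xk'\Psi^{-1}).
\]
Hence $S_{x\rhd y}=S_xk'\Psi k'^{-1}S_x^{-1}=S_xS_yS_x^{-1}$.
Finally, $S_q=\Psi$ and $d_qS(u)=[X_u,\Psi]=X_{u-\sigma u}\Psi$ by (A1),
which is \eqref{eq_diff}.
In the complex case $d_qS$ is therefore complex linear.
By $S_{gy}=kS_yk^{-1}$ the same holds at every point, so $S$ is holomorphic.
\end{proof}

\section{Quandle modules and their derivations}

\begin{definition}[{\cite{AG2003}, \cite{Jackson2005}, \cite[\S3]{Takahashi2021}}]\label{def_module}
A (linear quandle) \emph{module} over $Q$ is a vector bundle $\cA$
with linear isomorphisms $\eta_{xy}:\cA_y\to\cA_{x\rhd y}$
and linear maps $\tau_{xy}:\cA_x\to\cA_{x\rhd y}$,
which form bundle maps over $Q\times Q$ and satisfy
\begin{enumerate}
\item[(M1)] $\eta_{x,y\rhd z}\eta_{yz}=\eta_{x\rhd y,x\rhd z}\eta_{xz}$,
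\item[(M2)] $\eta_{x,y\rhd z}\tau_{yz}=\tau_{x\rhd y,x\rhd z}\eta_{xy}$,
\item[(M3)] $\tau_{x,y\rhd z}=\eta_{x\rhd y,x\rhd z}\tau_{xz}+\tau_{x\rhd y,x\rhd z}\tau_{xy}$,
\item[(M4)] $\eta_{xx}+\tau_{xx}=1$.
\end{enumerate}
It is \emph{regular} if every $\tau_{xx}$ is invertible.
A \emph{homomorphism} is a bundle map commuting with $\eta$ and $\tau$.
The regular modules form the category $\mathbf{Mod}^r_\bK(Q)$.
\end{definition}

\begin{remark}\label{rem_trans}
The transitivity of $G$ has the following consequences.

(1)
By (M2) with $y=z$, all the maps $\tau_{xx}$ are conjugate.
So regularity can be checked at $q$.

(2)
A homomorphism $F$ satisfies $F_{x\rhd y}=\eta'_{xy}F_y\eta_{xy}^{-1}$, so its rank is constant.
In particular $F=0$ if $F_q=0$, and $F$ is an isomorphism if $F_q$ is.

(3)
In the algebraic case one may allow coherent sheaves, as in \cite{Takahashi2021}.
Their fiber dimension is constant because of $\eta$, so they are vector bundles.
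\end{remark}

\begin{construction}\label{const_module}
Let $S$ be a linear action on $W$ and put $W^x=\Ker(1-S_x)$.
Since $S_xW^y=W^{x\rhd y}$, these spaces have constant dimension,
and the quotients $W/W^x$ form a vector bundle $\cM(W)$ on $Q$.
Let $\eta_{xy}$ be induced by $S_x$, and $\tau_{xy}$ by $1-S_x$.
Then (M4) is clear, and (M1)--(M3) follow from
\begin{gather*}
S_xS_y=S_{x\rhd y}S_x,\qquad S_x(1-S_y)=(1-S_{x\rhd y})S_x,\\
1-S_x=S_{x\rhd y}(1-S_x)+(1-S_{x\rhd y})(1-S_x).
\end{gather*}
So $\cM$ is a functor from linear actions to modules.
As $\tau_{qq}$ is induced by $1-\Psi$ on $W/\Ker(1-\Psi)$,
the module $\cM(W)$ is regular if and only if the action is.
\end{construction}

\begin{definition}
A \emph{derivation} of a module $\cA$ is a global section $\xi$ such that
\begin{equation}\label{eq_der}
\xi(x\rhd y)=\eta_{xy}\xi(y)+\tau_{xy}\xi(x)\qquad(x,y\in Q).
\end{equation}
We denote the space of derivations by $\Der(\cA)$, and evaluation at $x$ by $\ev_x$.
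\end{definition}

\begin{proposition}\label{prop_der}
Let $\cA$ be a regular module.
Then $W=\Der(\cA)$ is finite dimensional, the formula
\[
(S_x\xi)(x\rhd y)=\eta_{xy}\xi(y)
\]
defines a regular linear action on $W$,
and the maps $\ev_x$ induce an isomorphism of modules $\cM(W)\cong\cA$.
\end{proposition}

\begin{proof}
The formula defines invertible operators on the space of all sections,
and $S_xS_y=S_{x\rhd y}S_x$ by (M1).
For $a\in\cA_x$, define a section $\iota_xa$ by $(\iota_xa)(x\rhd y)=\tau_{xy}a$.
Axiom (M3) is the equation \eqref{eq_der} for $\iota_xa$
at the pair $(x\rhd y,x\rhd z)$, so $\iota_xa\in W$.
Moreover, \eqref{eq_der} says that
\begin{equation}\label{eq_key}
1-S_x=\iota_x\circ\ev_x\quad\text{on }W.
\end{equation}
In particular, $S_x$ preserves $W$.

If $\zeta_1,\dots,\zeta_n$ is a basis of $\fg$,
the elements $\exp\zeta_i$ and $\exp(\sqrt2\,\zeta_i)$ generate a dense subgroup of $G$.
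Each of them is a word in the maps $s_x^{\pm1}$.
So there is a finite set $P\subseteq Q$ containing $q$ such that
the orbit of $q$ under $\Gamma=\langle s_x\mid x\in P\rangle$ is dense.
If $\xi\in W$ vanishes on $P$, then its zero set is $\Gamma$-invariant by \eqref{eq_der},
and hence $\xi=0$.
Thus $W$ embeds in the finite dimensional space $\bigoplus_{z\in P}\cA_z$.
Each component $(S_x\xi)(z)=\eta_{x,s_x^{-1}(z)}\xi(s_x^{-1}(z))$
is a morphism as a function of $x$, so $S$ is a linear action.

Since $\ev_x\circ\iota_x=\tau_{xx}$ is invertible,
$\ev_x$ is surjective and $\iota_x$ is injective.
By \eqref{eq_key} we get $W^x=\Ker(\ev_x)$,
so evaluation is an isomorphism of bundles $\cM(W)\to\cA$.
It is a homomorphism because
$\ev_{x\rhd y}S_x=\eta_{xy}\ev_y$ and $\ev_{x\rhd y}(1-S_x)=\tau_{xy}\ev_x$.
Thus $\cM(W)$ is regular, and so is the action.
\end{proof}

\section{Representations of infinitesimal $s$-manifolds}

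\begin{definition}[{\cite[\S6]{Yamaguti1969}, \cite[\S4]{Takahashi2021}}]\label{def_rep}
Consider a vector space $V$ with a linear map $\rho:T\to\End(V)$,
bilinear maps $\delta,\theta:T\times T\to\End(V)$ and an element $\psi\in\GL(V)$.
These data form a \emph{representation} of $(T,\sigma)$ if, for all $r,u,v,w\in T$,
\begin{enumerate}
\item[(RLY1)] $[\rho(u),\rho(v)]+\theta(v,u)-\theta(u,v)-\rho(u*v)=\delta(u,v)$,
\item[(RLY2)] $\rho(u)\theta(r,v)-\rho(v)\theta(r,u)=\theta(r,u*v)$,
\item[(RLY3)] $\theta(u,w)\rho(v)-\theta(v,w)\rho(u)=\theta(u*v,w)$,
\item[(RLY4)] $\theta(u,w)\theta(r,v)-\theta(v,w)\theta(r,u)=\delta(u,v)\theta(r,w)-\theta(r,[u,v,w])$,
\item[(RLY5)] $[\delta(u,v),\rho(r)]=\rho([u,v,r])$,
\item[(RLY6)] $[\delta(u,v),\theta(r,w)]-\theta(r,[u,v,w])=\theta([u,v,r],w)$,
\item[(RISM1)] $\psi\rho(u)=\rho(\sigma u)\psi$,
\item[(RISM2)] (a) $\psi\theta(r,u)=\theta(r,\sigma u)$,\quad (b) $\theta(u,w)=\theta(\sigma u,w)\psi$,
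\item[(RISM3)] $\psi\delta(u,v)=\delta(u,v)\psi$.
\end{enumerate}
It is \emph{regular} if $\dim V<\infty$ and $1-\psi$ is invertible.
A \emph{homomorphism} is a linear map commuting with $\rho$, $\delta$, $\theta$ and $\psi$.
The regular representations form the category $\mathbf{Rep}^r(T,\sigma)$.
\end{definition}

\begin{construction}\label{const_rep}
Let $(\Psi,X)$ be a regular infinitesimal action on $W$.
Put $V=\Img(1-\Psi)$ and $W_0=\Ker(1-\Psi)$,
and let $p$ and $p_0$ be the projections of $W=V\oplus W_0$ to the two summands.
For $n\in W_0$, (A1) gives $X_{u-\sigma u}n=(1-\Psi)X_un$.
Hence $X_uW_0\subseteq V$ for all $u$.
By (A2), $Y_{u,v}$ preserves $V$ and $W_0$.
So we can define endomorphisms of $V$ by
\[
\rho(u)=pX_u|_V,\quad \theta(u,v)=X_vp_0X_u|_V,\quad
\delta(u,v)=Y_{u,v}|_V,\quad \psi=\Psi|_V .
\]
We write $\cR(W)$ for $V$ with these data.
A homomorphism $W\to W'$ of regular infinitesimal actions commutes with $p$ and $p_0$,
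so it restricts to a map $\cR(W)\to\cR(W')$ commuting with the data.
\end{construction}

\begin{proposition}\label{prop_rep}
(1)
$\cR(W)$ is a regular representation of $(T,\sigma)$.

(2)
Every regular representation is $\cR(E)$ for a regular infinitesimal action $E$.
\end{proposition}

\begin{proof}
Both parts follow from one calculation.
Take any data $(V,\rho,\delta,\theta,\psi)$ as in Definition \ref{def_rep},
without assuming the axioms.
For $a\in V$, let $\theta_ua\in\mathrm{Hom}(T,V)$ be the map $w\mapsto\theta(u,w)a$.
On $\tilde V=V\oplus\mathrm{Hom}(T,V)$, define
\begin{align*}
\Psi(a,f)&=(\psi a,\ f),\\
X_u(a,f)&=(\rho(u)a+f(u),\ \theta_ua),\\
\Delta_{u,v}(a,f)&=(\delta(u,v)a,\ \delta(u,v)\circ f-f\circ D_{u,v}).
\end{align*}
Let $N$ be the span of all $\theta_ra$.
The subspace $E=V\oplus N$ is stable under $\Psi$ and the $X_u$.
We claim that the data form a representation if and only if
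the four identities in the following table hold on $E$.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{\text{applied to }(a,0)} & \multicolumn{2}{c}{\text{applied to }(0,\theta_ra)}\\
 & \text{first} & \text{second} & \text{first} & \text{second}\\ \hline
{[X_u,X_v]}-X_{u*v}=\Delta_{u,v} & \text{RLY1} & \text{RLY3} & \text{RLY2} & \text{RLY4}\\
{[\Delta_{u,v},X_{r'}]}=X_{[u,v,r']} & \text{RLY5} & \text{RLY6} & - & -\\
\Psi X_u=X_{\sigma u}\Psi & \text{RISM1} & \text{RISM2(b)} & \text{RISM2(a)} & -\\
\Psi\Delta_{u,v}=\Delta_{u,v}\Psi & \text{RISM3} & - & - & -
\end{array}
\]
Indeed, the table lists the condition obtained from the first component of each identity,
and from the second component evaluated at $w\in T$.
A dash means that the equality always holds.
The last two rows are read off from the definitions, and the first two from
\begin{align*}
X_uX_v(a,f)&=\bigl(\rho(u)\rho(v)a+\theta(v,u)a+\rho(u)f(v),\ \ \theta_u(\rho(v)a+f(v))\bigr),\\
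[\Delta_{u,v},X_{r'}](a,f)&=\bigl([\delta(u,v),\rho(r')]a+f([u,v,r']),\\
&\qquad\qquad w\mapsto[\delta(u,v),\theta(r',w)]a-\theta(r',[u,v,w])a\bigr).
\end{align*}
This proves the claim.

(1)
Take the data to be $\cR(W)$, and define $\kappa:W\to\tilde V$ by
\[
\kappa(a+n)=(a,\ w\mapsto X_wn)\qquad(a\in V,\ n\in W_0).
\]
By the definitions of $\psi$, $\rho$ and $\theta$, it commutes with $\Psi$ and the $X_u$.
We also have $\kappa Y_{u,v}=\Delta_{u,v}\kappa$, since (A3) gives
$X_wY_{u,v}n=\delta(u,v)X_wn-X_{[u,v,w]}n$.
Hence the definition of $Y_{u,v}$ and (A1)--(A3) imply the four identities on $\kappa(W)$.
This space contains $E$, because $\kappa(a)=(a,0)$ and $\kappa(p_0X_ra)=(0,\theta_ra)$.
So $\cR(W)$ is a representation.
It is regular since $V\cap W_0=0$.

(2)
For a regular representation $V$, the first identity says that $Y_{u,v}=\Delta_{u,v}$ on $E$,
and the other three are then (A3), (A1) and (A2).
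So $(\Psi,X)$ is an infinitesimal action on $E$.
As $1-\psi$ is invertible, we have $\Img(1-\Psi)=V$ and $\Ker(1-\Psi)=N$ on $E$.
Thus the action is regular,
and Construction \ref{const_rep} returns the given $\rho$, $\delta$, $\theta$ and $\psi$.
\end{proof}

\section{Main theorem}

For a regular linear action on $W$, we write $\cR(W)$
for the representation attached to its differential.
It is functorial in $W$, and the projection $\cR(W)\to W/W^q=\cM(W)_q$ is bijective.

\begin{theorem}\label{thm_main}
Let $(T,\sigma)$ be the infinitesimal $s$-manifold
of a connected regular $s$-manifold $Q$ at a point $q$.

(1)
The fiber $\cA_q$ of a regular quandle module $\cA$ over $Q$
is naturally a regular representation of $(T,\sigma)$.

(2)
For two such modules, $F\mapsto F_q$ is a bijection
from the homomorphisms of modules $\cA\to\cA'$
to the homomorphisms of representations $\cA_q\to\cA'_q$.

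(3)
If $Q$ is smooth or complex analytic and is simply-connected,
every regular representation of $(T,\sigma)$ is isomorphic to $\cA_q$
for some regular quandle module $\cA$.

\smallbreak
Thus $\cA\mapsto\cA_q$ is a fully faithful functor
$\mathbf{Mod}^r_{\bK}(Q)\to\mathbf{Rep}^r(T,\sigma)$,
and it is an equivalence under the assumptions of (3).
\end{theorem}

\begin{proof}
(1)
Let $W=\Der(\cA)$.
By Propositions \ref{prop_der}, \ref{prop_lie} (1) and \ref{prop_rep} (1),
$\cR(W)$ is a regular representation and $\ev_q:\cR(W)\to\cA_q$ is bijective.
We use this bijection to transport the structure to $\cA_q$.

(2)
Let $W'=\Der(\cA')$.
A homomorphism $F$ gives a homomorphism of linear actions $W\to W'$, $\xi\mapsto F\circ\xi$.
Its restriction $\cR(W)\to\cR(W')$ corresponds to $F_q$ under $\ev_q$,
so $F_q$ is a homomorphism of representations.
The map $F\mapsto F_q$ is injective by Remark \ref{rem_trans} (2).

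Conversely, let $f:\cR(W)\to\cR(W')$ be a homomorphism.
Its graph $U$ is a subrepresentation of $\cR(W\oplus W')$.
In $W\oplus W'$, put
\[
U_0=\sum_{u\in T}p_0X_uU,\qquad L=U\oplus U_0.
\]
Then $L$ is stable under $\Psi$. It is also stable under every $X_v$, since
\[
X_vU\subseteq\rho(v)U+U_0,\qquad X_vU_0=\sum_{u\in T}\theta(u,v)U\subseteq U.
\]
By Proposition \ref{prop_lie} (2), the action of $Q$ restricts to $L$,
and $\cM(L)_q=L/U_0\cong U$.
The projections of $L$ to $W$ and $W'$ induce homomorphisms
\[
\pi:\cM(L)\to\cM(W)\cong\cA,\qquad \pi':\cM(L)\to\cM(W')\cong\cA',
\]
which at $q$ are the two projections of the graph $U$.
By Remark \ref{rem_trans} (2), $\pi$ is an isomorphism.
Then $F=\pi'\circ\pi^{-1}$ induces $f$.

(3)
By Propositions \ref{prop_rep} (2) and \ref{prop_lie} (3),
a regular representation $V$ is $\cR(E)$ for a regular linear action of $Q$ on a space $E$.
Let $\cA=\cM(E)$, which is a regular module.
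For $b\in E$, let $j(b)$ be the section $x\mapsto b\bmod E^x$.
It is a derivation because $b=S_xb+(1-S_x)b$,
and $j(S_xb)=S_xj(b)$ by the definition of $\eta$.
So $j$ restricts to a homomorphism of representations $V\to\cR(\Der(\cA))$.
Its composite with $\ev_q$ is the bijection $V\to E/E^q=\cA_q$.
\end{proof}

\begin{remark}\label{rem_compare}
Although the theorem does not depend on it,
we check that the representation in (1) is the one defined in \cite{Takahashi2021}.
There the total space of $\cA$ is regarded as a regular $s$-manifold,
and the data are read off from $T_{(q,0)}\cA=T\oplus\cA_q$ by the formulas
\[
u*a=\rho(u)a,\qquad [u,v,a]=\delta(u,v)a,\qquad [a,u,v]=\theta(u,v)a,\qquad \psi=\eta_{qq}.
\]
Write $\cA=\cM(W)$ with $W=\Der(\cA)$, so that
$(x,\bar a)\rhd(y,\bar b)=(x\rhd y,\overline{a+S_x(b-a)})$.
Let $K^\circ$ be the identity component of the group $K$
in the proof of Proposition \ref{prop_lie} (1).
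Then $K^\circ\ltimes W$ acts transitively on $\cA$ by the quandle automorphisms
$(g,k,c)\cdot(x,\bar a)=(gx,\overline{ka+c})$.
The symmetry at $(q,0)$ corresponds to the automorphism
$(g,k,c)\mapsto(\Phi(g),\Psi k\Psi^{-1},\Psi c)$,
which fixes the stabilizer of $(q,0)$ pointwise.
The operations \eqref{eq_ops} may be computed in any such group
(\cite[Chapter III]{Kowalski1980}).
Here the role of $\fm$ is played by $\{(u,X_u)\mid u\in T\}\oplus\cR(W)$,
the subspace $W_0$ lies in the isotropy algebra, and $[(u,X_u),c]=X_uc$.
So \eqref{eq_ops} gives
\[
u*a=pX_ua,\qquad [u,v,a]=Y_{u,v}a,\qquad [a,u,v]=[-p_0X_ua,(v,X_v)]=X_vp_0X_ua,
\]
in agreement with Construction \ref{const_rep}.
Also $\eta_{qq}$ is induced by $\Psi$.
\end{remark}

\end{document}
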